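\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{prob}{Problem}[section]
\newtheorem{exm}{Example}[section]

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\Symp}{\mathrm{Symp}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[A criterion for Hamiltonian Carleman approximation]{A criterion for Hamiltonian Carleman approximation and non-closed coadjoint orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a complexification of a real symplectic manifold which carries a nonconstant real holomorphic function with complete Hamiltonian flow. We give a necessary and sufficient condition for Carleman approximation of all Hamiltonian diffeomorphisms by holomorphic symplectic automorphisms. The complexification need not be Stein, and no density property is assumed. We deduce that the two hypotheses in the approximation theorem of Deng and Wold, closedness and simple connectivity, can be dropped for all coadjoint orbits of a connected group exactly when its Levi factor is compact. The proof also gives a criterion for the Hamiltonian density property.
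\end{abstract}
\maketitle

\section{Introduction}

Let $(Z,\omega)$ be a connected holomorphic symplectic manifold of dimension $2n\geq2$, with an anti-holomorphic involution $\tau$ such that $\tau^*\omega=\bar\omega$. Let $M$ be a nonempty union of components of the fixed point set of $\tau$, with the real symplectic form $\omega_0=\omega|_M$. We write $\Symp(Z,M)$ for the group of holomorphic symplectic automorphisms $\Psi$ of $Z$ with $\Psi(M)=M$.

All isotopies are smooth, are parametrized by $I=[0,1]$, and start at the identity. A symplectic isotopy $\phi_t$ of $M$ with generating vector field $Y_t$ has \emph{flux classes} $[\iota_{Y_t}\omega_0]\in H^1(M,\R)$. If they all vanish, the isotopy and its end map are called \emph{Hamiltonian}. No condition is imposed on supports. We call $\phi$ \emph{Carleman approximable} if for every $r\in\mathbb N$ and every positive continuous function $\epsilon$ on $M$ there is an isotopy $\Psi_t\in\Symp(Z,M)$ with
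$$
\dist\big(j^r\Psi(t,x),j^r\phi(t,x)\big)<\epsilon(x),\qquad (t,x)\in I\times M.
$$
Here $\dist$ is any fixed metric on the space of $r$-jets of maps $I\times M\to M$. Inequalities of this kind define the \emph{fine $C^r$ topology}.

The basic example is a pair of coadjoint orbits $\cO=G\xi$ and $\cO_0=G_0\xi$, where $G$ is a connected complex Lie group, $G_0$ is a real form, and $\xi\in\g_0^*$. Deng and Wold \cite{DW} proved that the end map of any symplectic isotopy of $\cO_0$ is a fine $C^r$ limit of elements of $\Symp(\cO,\cO_0)$, provided that $\cO$ is closed and the components of $\cO_0$ are simply connected. This leads to the following question.

\begin{prob}
For which pairs $(Z,M)$, and in particular for which coadjoint orbits, does Hamiltonian Carleman approximation hold?
\end{prob}

A holomorphic function $f$ on $Z$ is \emph{real} if $f\circ\tau=\bar f$. It is \emph{complete} if the flow $\theta^f_s$ of the field $X_f$ given by $\iota_{X_f}\omega=df$ exists for all $s\in\C$. Let $\cC$ be the set of real complete functions, and let $\cA$ be the real algebra which they generate under pointwise multiplication. For a compact set $K\subset Z$ put
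$$
\widehat K=\{x\in M:\ |a(x)|\leq\max_K|a|\ \text{ for all }a\in\cA\},\qquad \widehat\emptyset=\emptyset .
$$
Our answer is that $\cA$ must satisfy the axioms of a Stein manifold along $M$.

\begin{thm}\label{thm:main}
Assume that $\cC$ contains a nonconstant function. The following are equivalent.
\begin{itemize}
\item[(a)] Every Hamiltonian isotopy of $M$ is Carleman approximable.
\item[(b)] Every Hamiltonian diffeomorphism of $M$ can be approximated in the fine $C^0$ topology by elements of $\Symp(Z,M)$.
\item[(c)] The following three conditions hold:
\begin{itemize}
\item[(H1)] $\cC$ separates the points of $M$;
\item[(H2)] the differentials of elements of $\cC$ span $T_x^*M$ for every $x\in M$;
\item[(H3)] $\widehat K$ is compact for every compact set $K\subset Z$.
\end{itemize}
\end{itemize}
In (a) the approximating isotopies can be chosen to be generated by holomorphic Hamiltonians.
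\end{thm}

Condition (c) holds, for instance, when finitely many elements of $\cC$ embed $M$ properly in a Euclidean space. The theorem applies to every coadjoint orbit of positive dimension, and there (H1) and (H2) are automatic. For orbits we can also treat non-Hamiltonian isotopies. Let $G_0'$ be the connected subgroup of $G_0$ with Lie algebra $[\g_0,\g_0]$.

\begin{thm}\label{thm:orbit}
Assume that $G_0'\xi$ is closed in $\g_0^*$, which is the case if $\cO$ or $\cO_0$ is closed. Then a symplectic isotopy of $\cO_0$ is Carleman approximable if and only if all its flux classes lie in the image of $H^1(\cO,\R)\to H^1(\cO_0,\R)$.
\end{thm}

This contains the theorem of \cite{DW}, where $\cO$ is closed and $H^1(\cO_0,\R)=0$.

\begin{cor}\label{cor:groups}
Let $G_0$ be connected.
\begin{itemize}
\item[(1)] If the Levi factor of $\g_0$ is compact, for example if $G_0$ is solvable, then every symplectic isotopy of every coadjoint orbit of $G_0$ is Carleman approximable.
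\item[(2)] If the Levi factor is not compact, then (b) fails for some orbit.
\item[(3)] If $\g$ is reductive, then (a) holds for $(\cO,\cO_0)$ if and only if $\cO$ is closed.
\end{itemize}
\end{cor}

The orbits in (1) need not even be locally closed. For groups which are neither reductive nor as in (1), we do not have a purely Lie theoretic description of (H3).

Carleman approximation by automorphisms was introduced by Kutzschebauch and Wold \cite{KW}. After \cite{DW}, Hamiltonian versions were proved for Calogero--Moser spaces \cite{Hu,AH} and for cotangent bundles of flexible Stein manifolds \cite{HK}; see also \cite{BT} for approximation on compact sets. The most general earlier result that we know is due to Deng, Huang, Kutzschebauch and Wold \cite[Theorem 3.9]{DHKW}. It gives fine approximation of Hamiltonian diffeomorphisms when $Z$ is Stein and has the real Hamiltonian density property, which means that the complex \emph{linear span} of $\cC$ is dense in the space of all holomorphic functions. These assumptions imply (c). Condition (c) involves only the \emph{algebra} generated by $\cC$, so it can be checked without computing Poisson brackets. It also holds in natural non-Stein cases, such as Teichm\"uller space inside the manifold of irreducible characters (Example \ref{ex:teich}).

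The new ingredient is a commutator identity (Lemma \ref{lem:key}) which turns products of complete functions into limits of sums of them. It also gives a criterion for the Hamiltonian density property; the lack of such criteria is noted in \cite{DHKW}.

\begin{thm}\label{thm:density}
Let $(Z,\omega)$ be a connected Stein symplectic manifold of dimension $2n$ whose complete functions generate a dense subalgebra of the holomorphic functions. Then every holomorphic function $h$ with $h\omega^n$ exact is a locally uniform limit of sums of complete functions. In particular, $Z$ has the Hamiltonian density property if $[\omega^n]$ spans $H^{2n}(Z,\C)$.
\end{thm}

Section 2 constructs complete functions on coadjoint orbits. Section 3 contains the approximation arguments and the proofs of the results above, and Section 4 contains examples.

\section{Preliminaries on complete functions and coadjoint orbits}

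\subsection{Complete functions}
The submanifold $M$ is closed and maximally totally real, so a holomorphic function vanishing on a nonempty open subset of $M$ is zero. For the same reason the elements of $\Symp(Z,M)$ commute with $\tau$. If $f\in\cC$ and $s\in\R$, then $\theta^f_s\in\Symp(Z,M)$. We have $X_fg=-X_gf$, and for $f,g\in\cC$ the following hold.
\begin{itemize}
\item[(C1)] $p(f)\in\cC$ for every real polynomial $p$, since $X_{p(f)}=p'(f)X_f$ and $X_ff=0$.
\item[(C2)] $f\circ\Psi\in\cC$ for every $\Psi\in\Symp(Z,M)$.
\item[(C3)] If $X_fg\equiv0$, then $f+g\in\cC$, since the two flows commute.
\end{itemize}
Divergences are taken with respect to $\omega_0^n$ or $\omega^n$, so that $\dv(uX_f)=X_fu$.

\subsection{The abelian quotient of a coadjoint orbit}
Orbits consisting of one point are trivial for our purposes, and we exclude them. We give $\cO$ the manifold topology of $G/G_\xi$, which may be finer than the one induced from $\g^*$. Each $u\in\g$ is a complete function on $\cO$, with
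$$
X_u(\eta)=-\eta([u,\cdot\,]),\qquad \omega(X_u,X_v)(\eta)=\eta([u,v]).
$$
The conjugation $\tau$ of $\g^*$ satisfies $\tau\,\mathrm{Ad}^*(\exp u)\,\tau=\mathrm{Ad}^*(\exp\bar u)$. It therefore acts anti-holomorphically on $\cO$, with $\tau^*\omega=\bar\omega$. Its fixed point set has tangent space $\g_0\cdot\eta$ at $\eta$, so the $G_0$-orbits in this set are open and $\cO_0$ is a union of components. Thus $(\cO,\cO_0)$ is a pair as in the introduction, and the inclusion $\g_0\subset\cC$ gives (H1) and (H2).

In the rest of this section we identify groups with their images in $GL(\g^*)$. Let $G'$ be the commutator subgroup of $G$, and let $\overline G$ be the Zariski closure of $G$. By Chevalley's theorem \cite[\S7.9]{Bo}, $G'$ is algebraic and equals the commutator subgroup of $\overline G$. It is the semidirect product of a semisimple and a unipotent group, because $[\g,\g]=\mathfrak s+[\g,\mathfrak r]$ for a Levi decomposition $\g=\mathfrak s+\mathfrak r$, and $[\g,\mathfrak r]$ acts nilpotently. The group $G_0'$ is the identity component of the real points of $G'$. For $\eta\in\g_0^*$, the orbit $G'\eta$ is a smooth locally closed subvariety. Its real locus has finitely many components, and the tangent space argument above shows that these are $G_0'$-orbits.

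Put $E=\g/(\g_\xi+[\g,\g])$, and regard $E^*$ as a subspace of $\g^*$.

\begin{lem}\label{lem:quotient}
\begin{itemize}
\item[(1)] The quotient $A=G/G_\xi G'$ is a complex Lie group $E/\Gamma$, where $\Gamma$ is discrete and $\Gamma\otimes_\Z\C\to E$ is injective. The projection $q:\cO\to A$ is a fibre bundle. Its fibres are $G'$-orbits and have finite fundamental groups.
\item[(2)] Each $\chi\in E^*$, viewed as a constant vector field on $\g^*$, is tangent to $\cO$ and complete there. Moreover $\iota_\chi\omega=-\alpha_\chi$, where $\alpha_\chi$ is the pullback by $q$ of the invariant $1$-form $\chi$ on $A$.
\end{itemize}
\end{lem}

\begin{proof}
(1) The homomorphism $G\to\overline G/\overline G_\xi G'$ has kernel $G_\xi G'$. Its target is a connected commutative linear algebraic group, hence of the form $\C^k\times(\C^*)^l$. The kernel of the exponential map of this group has a basis which is independent over $\C$, and $\Gamma$ is a subgroup of that kernel. This proves the first assertion. The fibres of $q$ are the spaces $G'/G'_\eta$, where $\pi_1(G')$ is finite and the algebraic group $G'_\eta$ has finitely many components.

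(2) The vector $\chi$ is fixed by $G$ and lies in $\g_\xi^\perp=T_\xi\cO$. So it defines a $G$-invariant holomorphic vector field on $\cO$, which is complete by homogeneity. If $\chi=X_u(\eta)$, then at $\eta$ we have $\omega(\chi,X_v)=\eta([u,v])=-\chi(v)=-\alpha_\chi(X_v)$.
\end{proof}

Translations by characters, as in (2), are familiar from the orbit method for solvable groups \cite{Pu}. We use them to make up for the failure of $\cO$ to be closed. Note that $\tau$ acts on $E$, $\Gamma$ and $A$, and that $q$ is equivariant.

\begin{lem}\label{lem:proper}
If $G_0'\xi$ is closed, then finitely many elements of $\cC$ form a proper map on $\cO_0$, and so (H3) holds. The orbit $G_0'\xi$ is closed if $\cO$ is closed, if $\cO_0$ is closed, or if the Levi factor of $\g_0$ is compact.
\end{lem}

\begin{proof}
Write $E=\C\Gamma\oplus E_1$ with $E_1$ a $\tau$-invariant complex subspace. Let $\ell_1,\dots,\ell_a$ be a basis of the annihilator of $\Gamma$ consisting of real forms. Choose $m_1,\dots,m_b\in\mathrm{Hom}(\Gamma,\Z)$ which form a basis over $\mathbb Q$ and satisfy $m_j\circ\tau=\pm m_j$. Extend them $\C$-linearly to $\C\Gamma$, and by zero on $E_1$. Then $m_j\circ\tau=\pm\overline{m_j}$ on $E$, so the functions $\ell_i$ and $\cos(2\pi m_j)$ are well defined and real on $A$. Together they form a proper map, since $(\ell,m):A\to\C^a\times(\C/\Z)^b$ is a finite covering and $\cos 2\pi z$ is proper on $\C/\Z$.

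Let $f$ be the pullback to $\cO$ of one of these functions. Then $df=\rho\,\alpha_\chi$ for some $\chi\in E^*$ and a function $\rho$ whose differential is a multiple of $\alpha_\chi$. Since $\alpha_\chi(\chi)=-\omega(\chi,\chi)=0$, the function $\rho$ is constant along the flow of $\chi$. Hence $X_f=-\rho\chi$ is complete and $f\in\cC$.

For the first assertion it now suffices to show that $x\mapsto(x,q(x))$ is a proper map $\cO_0\to\g_0^*\times A$. Suppose that $x_k\in\cO_0$, that $x_k\to x$ in $\g_0^*$, and that $q(x_k)\to p$. The points $q(x_k)$ and $p$ lie in the fixed subgroup $A^\tau$, whose Lie algebra is the image of $\g_0$. So for large $k$ there are $\gamma_k\to e$ in $G_0$ such that $y_k=\gamma_kx_k$ lies in $q^{-1}(p)$. After passing to a subsequence, all $y_k$ lie in one $G_0'$-orbit. This orbit is a $G_0$-translate of $G_0'\xi$, so it is closed and contains $x$. The fibre $q^{-1}(p)$ is embedded in $\g^*$. Hence $y_k\to x$, and then $x_k\to x$, in the topology of $\cO_0$.

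Suppose next that $\cO$ or $\cO_0$ is closed. A limit point $\eta$ of $G_0'\xi$ then lies in $\cO$. All $G'$-orbits in $\cO$ have the same dimension, while the boundary of $G'\xi$ consists of orbits of smaller dimension. So $\eta$ lies in the real locus of $G'\xi$, and hence in its component $G_0'\xi$.

Finally, if the Levi factor is compact, then $G_0'=S\ltimes N$ with $S$ compact semisimple and $N$ connected unipotent. Orbits of connected unipotent real linear groups are closed \cite[\S3.1]{CG}. So $N\xi$ is closed, and therefore $SN\xi$ is closed.
\end{proof}

\begin{lem}\label{lem:cohomology}
The image of $H^1(\cO,\R)\to H^1(\cO_0,\R)$ consists of the classes $[\iota_\chi\omega_0]$ with $\chi\in E^*\cap\g_0^*$. If $G_0$ is connected with compact Levi factor, this map is surjective.
\end{lem}

\begin{proof}
By Lemma \ref{lem:quotient}(1) and the homotopy sequence, $H^1(\cO,\C)=\mathrm{Hom}(\Gamma,\C)$, and every class is represented by some $\alpha_\chi$. Write $\chi=\chi_1+i\chi_2$ with $\chi_1,\chi_2\in E^*\cap\g_0^*$. The forms $\alpha_{\chi_j}$ are real on $\cO_0$, so a real class $[\alpha_\chi]$ restricts to $[\alpha_{\chi_1}]$. Conversely, $\alpha_{\chi_1}|_{\cO_0}$ is the restriction of the closed real form $\mathrm{Re}\,\alpha_{\chi_1}$.

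In the second case, $q$ makes $\cO_0$ a fibre bundle over $E^\tau/(\Gamma\cap E^\tau)$. The components of the fibres are $G_0'$-orbits. They have finite fundamental groups, since $\pi_1(S\ltimes N)$ is finite and the stabilizers are semialgebraic. Thus $\pi_1(\cO_0)\to\Gamma$ has finite kernel. Every homomorphism $\pi_1(\cO_0)\to\R$ then factors through the image in $\Gamma$, and extends to $\Gamma$.
\end{proof}

\section{Complete functions and Hamiltonian Carleman approximation}

We return to a general pair $(Z,M)$. Unless the fine topology is mentioned, convergence of smooth maps means uniform convergence of all derivatives on compact sets.

\subsection{Sums of complete functions and the density property}
Let $\cL$ be the closure of the real linear span of $\cC$ under locally uniform convergence on $Z$. By (C2), $\cL$ is invariant under $\theta^f_s$ for $f\in\cC$ and real $s$. Taking difference quotients in $s$, as is usual in Anders\'en--Lempert theory, we get $X_f\cL\subset\cL$. By (C1) the operators $f^kX_f$ also preserve $\cL$.

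\begin{lem}\label{lem:key}
Let $f,g_1,\dots,g_m\in\cC$ and put $w=\prod_{j=1}^mX_fg_j$. Then
$$
X_f\big(w\,P(g_1,\dots,g_m)\big)\in\cL
$$
for every real polynomial $P$.
\end{lem}

\begin{proof}
We may take $P$ to be a monomial $\prod g_j^{k_j}$. Replacing $g_j$ by $g_j^{k_j+1}/(k_j+1)$ reduces this case to $P=1$.

The differential operator $D=X_{g_2}\cdots X_{g_m}$ has order at most $d=m-1$ and preserves $\cL$. Its $d$-fold commutator with multiplication by $f$ is multiplication by a function:
$$
\sum_{k=0}^d(-1)^k\binom dk f^k\circ D\circ f^{d-k}=d!\prod_{j=2}^mX_{g_j}f .
$$
Compose this identity with $X_f$ on both sides and apply it to $g_1$. Since $X_f$ commutes with multiplication by $f$, we get
$$
\sum_{k=0}^d(-1)^k\binom dk (f^kX_f)\,D\,(f^{d-k}X_f)\,g_1=(-1)^d\,d!\,X_fw .
$$
Every term on the left belongs to $\cL$.
\end{proof}

To use this lemma we need $w$ to be nonzero at a given point.

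\begin{lem}\label{lem:position}
Let $f_1,\dots,f_{2n}\in\cC$ have independent differentials at $x\in M$, and let $g_1,\dots,g_m\in\cC$. After arbitrarily small perturbations of all these functions within $\cC$, we have $X_{f_i}g_j(x)\neq0$ for all $i,j$.
\end{lem}

\begin{proof}
Fix $f=f_i$. The set $\{g\in\cC:X_fg\not\equiv0\}$ is open in $\cC$, and we claim that it is dense. Suppose that $X_fg\equiv0$, and choose $h$ among $f_1,\dots,f_{2n}$ with $X_fh\not\equiv0$. If $X_hg\equiv0$, then $g+sh$ lies in the set for real $s\neq0$, by (C3). Otherwise
$$
X_f(hX_hg)-hX_f(X_hg)=X_fh\cdot X_hg\not\equiv0 .
$$
So $X_fX_kg\not\equiv0$ for $k=h$ or for $k=h^2/2$, and $g\circ\theta^k_s$ lies in the set for small real $s\neq0$. This proves the claim.

We may therefore perturb the $g_j$ so that $F=\prod_{i,j}X_{f_i}g_j\not\equiv0$. The zeros of $F$ are nowhere dense in $M$. For small $s\in\R^{2n}$, the images of $x$ under $\Psi=\theta^{f_1}_{s_1}\circ\dots\circ\theta^{f_{2n}}_{s_{2n}}$ fill a neighbourhood of $x$ in $M$. So $F(\Psi(x))\neq0$ for some arbitrarily small $s$. Replace all $f_i,g_j$ by $f_i\circ\Psi,g_j\circ\Psi$.
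\end{proof}

Both lemmas remain true, with the same proofs, if we drop the reality conditions, use complex scalars and times, and replace $M$ by $Z$.

\begin{proof}[Proof of Theorem \ref{thm:density}]
Embed $Z$ as a closed submanifold of $\C^N$. Let $B_R$ be the open ball of radius $R$, put $Z_R=Z\cap\overline B_R$, and fix $R$. Choose complete functions $g=(g_1,\dots,g_m)$ and a polynomial map $P$ such that $P\circ g$ is very close to the inclusion on $Z_{R+5}$. By Cartan's extension theorem and the open mapping theorem, $P\circ g$ extends from $Z\cap B_{R+5}$ to a holomorphic map $F:B_{R+5}\to\C^N$ which is close to the identity on $\overline B_{R+4}$. Then $F$ has a holomorphic inverse on $B_{R+3}\supset F(\overline B_{R+2})$. The Taylor polynomials of this inverse show that the coordinate functions are uniform limits on $Z_{R+2}$ of polynomials in $g$. Hence every holomorphic function $u$ on $Z\cap B_{R+2}$ is a uniform limit on $Z_{R+1}$ of polynomials in $g$. The same is true for all small perturbations of $g$.

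The differentials of complete functions span every cotangent space, since these functions generate a dense algebra. For $x\in Z_{R+2}$, Lemma \ref{lem:position} thus gives fields $w_iX_{f_i}$, with $w_i=\prod_jX_{f_i}g_j$, which span $T_xZ$. By Lemma \ref{lem:key}, the function $\dv(uw_iX_{f_i})$ is a uniform limit on $Z_R$ of sums of complete functions, for every $u$ as above. Finitely many of these fields span the tangent bundle over $Z_{R+2}$. By Cartan's Theorem B they generate the module of holomorphic vector fields on $Z\cap B_{R+2}$.

It remains to note that if $h\omega^n$ is exact, then $h$ is the divergence of a holomorphic vector field, because $Z$ is Stein. The last assertion follows since constants are complete.
\end{proof}

The reduction to exact forms and the use of Theorem B follow the pattern of the criteria of Kaliman and Kutzschebauch for the volume density property \cite{KK}.

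\subsection{Approximation of smooth Hamiltonians}

\begin{lem}\label{lem:ham}
Assume (H1)--(H3). For every compact set $K\subset Z$ there is a compact set $C\subset M$, empty if $K$ is empty, with the following property. Let $Y_t$, $t\in I$, be a smooth family of Hamiltonian vector fields on $M$ which vanish on $C$. Then there are a Hamiltonian $H_t$ for $Y_t$ and finite sums
\begin{equation}\label{eq:sum}
H^\nu_t=\sum_ja_{\nu j}(t)h_{\nu j},\qquad a_{\nu j}\in\R[t],\quad h_{\nu j}\in\cC,
\end{equation}
such that $H^\nu\to H$ on $I\times M$, and such that $H^\nu$ and each of its $t$-derivatives tend to $0$ uniformly on $I\times K$.
\end{lem}

\begin{proof}
Let $\cL_K$ be the set of $h\in C^\infty(M)$ such that for every compact $Q\subset M$, every $r$ and every $\varepsilon>0$ there is $l\in\cL$ with $\|l-h\|_{C^r(Q)}<\varepsilon$ and $|l|<\varepsilon$ on $K$. This is a closed linear subspace, and $l$ may be taken in the span of $\cC$. Fix a compact neighbourhood $L$ of $K$, empty if $K$ is empty.

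\textbf{Step 1:} \emph{If $V$ is a smooth vector field with compact support in $M\setminus\widehat L$, then $\dv V\in\cL_K$.}

Fix $Q$ and $r$, and let $x\in\operatorname{supp}V$. By (H1) and (H2), some tuple $g=(g_1,\dots,g_m)$ in $\cC$ embeds a neighbourhood of $Q$ in $\R^m$. Since $x\notin\widehat L$, we can enlarge the tuple so that some real polynomial $a$ in $g$ satisfies $|a|<1$ on $L$ and $a(x)>2$; here we rescale and take an even power. Choose $f_1,\dots,f_{2n}\in\cC$ with independent differentials at $x$. These properties survive small perturbations. By Lemma \ref{lem:position} we may assume in addition that $w_i=\prod_jX_{f_i}g_j$ is nonzero at $x$ for each $i$.

On some neighbourhood $W$ of $x$ in $M$, the fields $w_iX_{f_i}$ form a frame and $a>2$. Using a finite partition of unity, it suffices to carry out the approximation on $Q$ when $V$ has compact support in such a set $W$. Then
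$$
\dv V=\sum_iX_{f_i}(w_iu_i),\qquad u_i\in C_c^\infty(W).
$$
By Lemma \ref{lem:key} and the Cauchy estimates, it is enough to approximate each $u=u_i$ in $C^{r+1}(Q)$ by real polynomials in $g$ which are arbitrarily small on $L$.

Choose $\beta\in C_c^\infty((2,\infty))$ equal to $1$ on $a(\operatorname{supp}u)$, so that $\beta(a)u=u$. By the Weierstrass theorem there is a real polynomial $P$ such that $\beta(a)P(g)$ is close to $u$ in $C^{r+1}(Q)$. The entire functions
$$
\beta_k(\zeta)=\sqrt{k/\pi}\int_\R e^{-k(\zeta-s)^2}\beta(s)\,ds
$$
are real on $\R$ and converge to $\beta$ there with all derivatives. They tend to $0$ uniformly for $|\zeta|\leq1$, because $\mathrm{Re}\,(\zeta-s)^2\geq1$ for such $\zeta$ and $s\geq2$. With $P$ fixed, take $k$ large and let $p$ be a Taylor polynomial of $\beta_k$ of high degree. Then $p(a)P(g)$ is the required approximation.

\textbf{Step 2:} \emph{The choice of $C$.}

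By (H3), only finitely many components $M_i$ of $M$ meet $\widehat L$. Let $B_i$ be the union of $\widehat L\cap M_i$ with all relatively compact components of $M_i\setminus\widehat L$. It is a standard fact about connected manifolds that $B_i$ is compact. Let $C_i$ be the closure of a connected relatively compact open neighbourhood of $B_i$ in $M_i$. Put $B=\bigcup B_i$ and $C=\bigcup C_i$.

A Hamiltonian for $Y_t$ is constant on each $C_i$. We normalize $H_t$, smoothly in $t$, so that it vanishes on $C$ and has integral zero on every compact component of $M$. We claim that $H_t\in\cL_K$.

Indeed, $H_t$ is a locally finite sum of functions $h$ of two kinds. Those of the first kind are supported in a compact component of $M$ disjoint from $\widehat L$ and have integral zero. They are divergences, so Step 1 applies. Those of the second kind have compact support in a component $W$ of $M\setminus B$ which is not relatively compact. Given a compact set $Q$, choose $h'\in C_c^\infty(W\setminus Q)$ with the same integral as $h$. Since $W$ is connected, $h-h'$ is the divergence of a field with compact support in $W$. So $h-h'\in\cL_K$, and $h-h'=h$ near $Q$. As $\cL_K$ is closed, the claim follows.

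\textbf{Step 3:} The Bernstein polynomials $\sum_k\binom Nk t^k(1-t)^{N-k}H_{k/N}$ converge to $H$ on $I\times M$. Replacing each $H_{k/N}\in\cL_K$ by a sufficiently good approximation from the span of $\cC$ gives \eqref{eq:sum}.
\end{proof}

\subsection{A theorem of Anders\'en--Lempert type}
Let $\cE$ be the set of isotopies in $\Symp(Z,M)$ which are generated by holomorphic Hamiltonians. It is a group under composition at each time $t$, and its elements restrict to Hamiltonian isotopies of $M$. Inverses of isotopies are also taken at each time.

\begin{thm}\label{thm:al}
Assume (H1)--(H3). For every open set $U\Subset Z$ there is a compact set $C(U)\subset M$, with $C(\emptyset)=\emptyset$, which has the following property. Let $\phi$ be a Hamiltonian isotopy of $M$, let $\Psi\in\cE$ satisfy $\Psi_t=\phi_t$ on $C(U)$ for all $t$, and let $Q\subset M$ be compact. Then there are Hamiltonian isotopies $\phi^\nu$ of $M$ and $\Psi^\nu\in\cE$ such that
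\begin{itemize}
\item[(1)] $\Psi^\nu\to\Psi$ on $I\times U$, and $(\Psi^\nu)^{-1}\to\Psi^{-1}$ near $I\times K$ whenever $K$ is compact and $\Psi_t^{-1}(K)\subset U$ for all $t$;
\item[(2)] $(\phi^\nu)^{\pm1}\to\phi^{\pm1}$ in the fine $C^r$ topology for every $r$;
\item[(3)] $(\phi^\nu_t)^{\pm1}=(\Psi^\nu_t)^{\pm1}$ on $Q$ for all $t$.
\end{itemize}
\end{thm}

\begin{proof}
Let $C(U)$ be the set given by Lemma \ref{lem:ham} for $\overline U$.

\textbf{Step 1:} We find $\Psi^\nu\in\cE$ converging to $\Psi$ on $I\times U$ and to $\phi$ on $I\times M$. The second half of (1) then follows from the inverse function theorem.

Replacing $\phi$ by $\Psi^{-1}\phi$, we may assume that $\Psi=\id$. The generator of $\phi$ then vanishes on $C(U)$, and Lemma \ref{lem:ham} gives Hamiltonians $H^\nu$. By smooth dependence of solutions of differential equations, their flows exist for $t\in I$ on any given compact subset of $M$ or of $U$ once $\nu$ is large. These flows converge to $\phi$ on $I\times M$ and to the identity on $I\times U$. By a diagonal argument, it suffices to approximate the flow of one sum $H_t=\sum_{j=1}^ma_j(t)h_j$ as in \eqref{eq:sum} by elements of $\cE$, near a compact set $D\subset Z$ on which it exists for $t\in I$.

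For complex $s,\delta,t$ put
\begin{align*}
S(s,\delta)&=\theta^{h_1}_{\delta a_1(s)}\circ\dots\circ\theta^{h_m}_{\delta a_m(s)},\\
\Theta^k_t&=S\big(\tfrac{(k-1)t}k,\tfrac tk\big)\circ\dots\circ S\big(\tfrac tk,\tfrac tk\big)\circ S\big(0,\tfrac tk\big).
\end{align*}
Restricted to $t\in I$, the family $\Theta^k$ belongs to $\cE$. The maps $(s,t,z)\mapsto(s+\delta,t,S(st,\delta t)z)$ form a consistent algorithm for the vector field $\partial_s+tX_{H_{st}}$ on $\R\times\C\times Z$; that is, this field is their $\delta$-derivative at $\delta=0$. The $k$-th iterate with step $1/k$ of a consistent algorithm converges to the time-one flow, locally uniformly where that flow exists (see \cite[Theorem 2.1.26]{AM} and \cite[\S3.3]{DW}). So $\Theta^k$ converges uniformly on a neighbourhood of $I\times D$ in $\C\times Z$, and for $t\in I$ the limit is the flow of $H$. Since $\Theta^k$ is holomorphic in $(t,z)$, all derivatives converge as well.

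\textbf{Step 2:} The Hamiltonian isotopies $\sigma^\nu=\phi^{-1}\Psi^\nu$ of $M$ converge to the identity. Their Hamiltonians $F^\nu_t$, normalized to vanish at a base point of each component, therefore tend to $0$ on $I\times M$. Let $Q'$ be a compact neighbourhood of $\bigcup_t\phi_t^{-1}(Q)$, and let $\beta\in C_c^\infty(M)$ equal $1$ near $Q'$. Let $\tilde\sigma^\nu$ be the flow of $\beta F^\nu$, and put $\phi^\nu=\phi\,\tilde\sigma^\nu$.

The isotopies $\tilde\sigma^\nu$ tend to the identity and are supported in a fixed compact set. This gives (2). For large $\nu$, the $\sigma^\nu$-trajectories starting in $Q'$ stay in the interior of $\{\beta=1\}$, so $\phi^\nu_t=\Psi^\nu_t$ on $Q'$. For large $\nu$ we also have $(\Psi^\nu_t)^{-1}(Q)\subset Q'$ for all $t$. After discarding finitely many terms we obtain (3).
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Clearly (a) implies (b).

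\medskip
\emph{(c) implies (a).} Each inductive step uses two approximations and a cutoff, as in \cite{KW,DW,DHKW}. We arrange the induction symmetrically in an isotopy and its inverse.

Let $\phi$ be a Hamiltonian isotopy of $M$ and let $\Psi\in\cE$. We say that $(\phi,\Psi)$ is \emph{prepared on} a compact set $K\subset Z$ if there is an open set $U\Subset Z$ such that, for all $t$, we have $\Psi_t^{-1}(K)\subset U$ and $\phi_t=\Psi_t$ on $C(U)$. Taking $t=0$ shows that $K\subset U$.

Suppose that this holds, and let $L\supset K$ be compact. Choose an open set $U'\Subset Z$ containing $U\cup L$. Apply Theorem \ref{thm:al} to $(\phi,\Psi)$ and $U$, with $Q=C(U')$. We get a pair $(\phi',\Psi')$ which agrees on $C(U')$ and satisfies $(\Psi'_t)^{-1}(K)\subset U$ for all $t$. Next choose an open set $U''\Subset Z$ containing $\bigcup_t\Psi'_t(L)$. Apply Theorem \ref{thm:al} to $(\phi',\Psi')$ and $U'$, with $Q=C(U'')\cup(L\cap M)$. Since $L\subset U'$, the resulting pair $(\phi'',\Psi'')$ can be chosen with $\Psi''_t(L)\subset U''$ for all $t$. It has these properties:
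\begin{itemize}
\item $((\phi'')^{-1},(\Psi'')^{-1})$ is prepared on $L$, by means of $U''$;
\item $(\Psi'')^{\pm1}$ is as close as we wish to $\Psi^{\pm1}$ near $I\times K$;
\item $(\phi''_t)^{\pm1}=(\Psi''_t)^{\pm1}$ on $L\cap M$;
\item $(\phi'')^{\pm1}$ is as close as we wish to $\phi^{\pm1}$ in the fine $C^r$ topology.
\end{itemize}

Now fix $\phi$, $r$ and $\epsilon$. Exhaust $Z$ by compact sets $K_k\subset\operatorname{int}K_{k+1}$ with $K_0=\emptyset$, and measure maps into $Z$ by means of a proper smooth embedding in a Euclidean space. The pair $(\phi^0,\Psi^0)=(\phi,\id)$ is prepared on $K_0$. Apply the construction above alternately to the current pair and to its inverse. We obtain pairs $(\phi^k,\Psi^k)$, $k\geq1$, such that
\begin{itemize}
\item[($1_k$)] $(\phi^k,\Psi^k)$ or its inverse is prepared on $K_k$;
\item[($2_k$)] $\|(\Psi^k)^{\pm1}-(\Psi^{k-1})^{\pm1}\|_{C^k(I\times K_{k-1})}<2^{-k}$;
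\item[($3_k$)] $\phi^k_t=\Psi^k_t$ on $K_k\cap M$ for all $t$;
\item[($4_k$)] $\dist(j^r\phi^k(t,x),j^r\phi(t,x))<\epsilon(x)/2$ on $I\times M$.
\end{itemize}
By ($2_k$), the sequences $\Psi^k$ and $(\Psi^k)^{-1}$ converge on $I\times Z$. At each time the two limits are holomorphic, symplectic and mutually inverse, and they map the closed set $M$ into itself. So $\Psi=\lim\Psi^k$ is an isotopy in $\Symp(Z,M)$. It lies in $\cE$, since a limit of exact $1$-forms has zero periods. By ($3_k$) and ($4_k$), we have $\dist(j^r\Psi,j^r\phi)\leq\epsilon/2$ on $I\times M$.

\medskip
\emph{(b) implies (c).} Fix a nonconstant $f\in\cC$. Its regular points are dense in $M$. We use (C2) throughout, together with the fact that the compactly supported Hamiltonian diffeomorphisms of a connected symplectic manifold act transitively.

Let $x\neq y$ be points of $M$. Some Hamiltonian diffeomorphism $\phi$ supported near $x$ satisfies $f(\phi(x))\neq f(\phi(y))$. If $\Psi\in\Symp(Z,M)$ is close to $\phi$, then $f\circ\Psi$ separates $x$ and $y$. This proves (H1).

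Fix a component of $M$, and let $W$ be the open subset of it where the span of the differentials of $\cC$ has its largest dimension $d$. Near a point of $W$, choose $d$ elements of $\cC$ with independent differentials. Every element of $\cC$ is locally constant on their common level sets, so (H1) forces $d=2n$. By (b), any point of the component can be mapped into $W$ by an element of $\Symp(Z,M)$. This proves (H2).

Suppose finally that the closed set $\widehat K$ is not compact. Choose points $x_k\in\widehat K$, and a locally finite family of disjoint open balls $B_k\ni x_k$ in $M$. Hamiltonian diffeomorphisms generated with compact support in the $B_k$ combine to a Hamiltonian diffeomorphism of $M$. Take one which moves every $x_k$ to a regular point of $f$, approximate it by $\Psi$, and replace $f$ by $f\circ\Psi$. We may thus assume that $df(x_k)\neq0$ for all $k$.

Choose $y_k\in B_k$ with $\delta_k=|f(y_k)-f(x_k)|>0$. Then choose $0<s_k<\min(1,\delta_k/k)$ such that $x_k'=\theta^f_{s_k}(x_k)$ lies in $B_k\setminus\{x_k\}$. This set is connected, so there is a Hamiltonian diffeomorphism which fixes every $x_k$ and sends every $x_k'$ to $y_k$. For a close enough approximation $\Psi$ of it, the function $g=f\circ\Psi\in\cC$ satisfies $|g(x_k')-g(x_k)|>\delta_k/2$ for all $k$. But $g\circ\theta^f_{s_k}-g\in\cA$ and $x_k\in\widehat K$. Hence
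$$
\delta_k/2<\max_K|g\circ\theta^f_{s_k}-g|\leq c\,s_k\leq c\,\delta_k/k ,
$$
with $c$ independent of $k$. This is impossible for large $k$, so (H3) holds. \qed

\subsection{Proof of Theorem \ref{thm:orbit}}
By Lemma \ref{lem:proper} and Theorem \ref{thm:main}, all Hamiltonian isotopies of $\cO_0$ are Carleman approximable. Let $\phi$ be a symplectic isotopy with generator $Y_t$.

Suppose that the flux classes lie in the image of $H^1(\cO,\R)$. By Lemma \ref{lem:cohomology} we have $[\iota_{Y_t}\omega_0]=[\iota_{\chi(t)}\omega_0]$ with $\chi(t)\in E^*\cap\g_0^*$. The image is finite dimensional, so $\chi(t)$ can be chosen as a linear function of finitely many periods of $\iota_{Y_t}\omega_0$, and it is then smooth in $t$. By Lemma \ref{lem:quotient}(2), the translations $T_t(\eta)=\eta+\int_0^t\chi(s)\,ds$ form an isotopy in $\Symp(\cO,\cO_0)$. The isotopy $T^{-1}\phi$ is generated by $T_t^*(Y_t-\chi(t))$, so it is Hamiltonian and hence Carleman approximable. Composition with $T$ on the left is continuous in the fine topology. Therefore $\phi$ is Carleman approximable.

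Conversely, suppose that $\phi$ is Carleman approximable. Let $\gamma$ be a smooth real $1$-cycle in $\cO_0$ which is null-homologous in $\cO$. The number
$$
\int_\gamma\iota_{Y_t}\omega_0=\int_{\phi_t\circ\gamma}\iota_{Y_t}\omega_0
$$
depends continuously on the $1$-jet of $\phi$ along $I\times\gamma$. It vanishes for an isotopy in $\Symp(\cO,\cO_0)$, because the integrand then extends to a closed form on $\cO$. So it vanishes for $\phi$. Thus the flux classes annihilate the kernel of $H_1(\cO_0,\R)\to H_1(\cO,\R)$, which means that they lie in the image of $H^1(\cO,\R)$. \qed

\subsection{Proof of Corollary \ref{cor:groups}}
Part (1) follows from Theorem \ref{thm:orbit} and Lemmas \ref{lem:proper} and \ref{lem:cohomology}.

For (3), identify $\g^*$ with $\g$ by a real invariant form. Let $\xi=\sigma+e$ be the Jordan decomposition in $\g_0$, with $e\in[\g_0,\g_0]$ nilpotent. If $e=0$, then $\cO$ is closed and Theorem \ref{thm:orbit} applies. If $e\neq0$, the Jacobson--Morozov theorem in the centralizer of $\sigma$ gives a homomorphism $\lambda:\mathfrak{sl}_2(\R)\to\g_0$ whose image commutes with $\sigma$ and for which the map
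$$
\kappa(z,w)=\sigma+\lambda\begin{pmatrix}-zw&z^2\\-w^2&zw\end{pmatrix}
$$
satisfies $\kappa(1,0)=\xi$. This map is $SL_2(\C)$-equivariant. It therefore sends $\C^2\setminus\{0\}$ holomorphically into $\cO$, and $\R^2\setminus\{0\}$ into $\cO_0$. Let $K$ be the image of the unit sphere. For $a\in\cA$, the function $a\circ\kappa$ extends to $\C^2$ by Hartogs' theorem. The maximum principle gives $\kappa(s,0)=\sigma+s^2e\in\widehat K$ for $0<s\leq1$. As $s\to0$ these points tend to $\sigma\notin\cO$. So $\cO$ is not closed and (H3) fails. By Theorem \ref{thm:main}, both (a) and (b) fail.

For (2), the semisimple quotient of $\g_0$ is noncompact, so it contains a nonzero nilpotent element. The corresponding pair of coadjoint orbits of the quotient is also a pair of coadjoint orbits of $G$ and $G_0$, and we have just shown that (b) fails for it. \qed

\section{Some examples}

\begin{exm}[The one-sheeted hyperboloid]
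For $G_0=SL_2(\R)$, consider the closed orbit $\cO=\{z_1^2+z_2^2-z_3^2=1\}$. Up to a real factor, $\omega=dz_2\wedge dz_3/z_1$. The real orbit is a cylinder with $\omega_0=d\vartheta\wedge dx_3$. Since $\cO$ is simply connected, Theorem \ref{thm:orbit} shows that the Carleman approximable isotopies are exactly the Hamiltonian ones.

Here the obstruction applies to end maps as well. The orbit $\cO$ retracts onto the sphere $\{z_1,z_2\in\R,\ z_3\in i\R\}$, on which $\omega$ is imaginary. So $\mathrm{Re}\,\omega=d\mu$ for a $1$-form $\mu$. For any $\Psi\in\Symp(\cO,\cO_0)$ the form $\Psi^*\mu-\mu$ is closed, hence exact, and $\Psi$ preserves the integral of $\mu$ over loops. The map $(\vartheta,x_3)\mapsto(\vartheta,x_3+1)$ changes the integral over the circle $\{x_3=0\}$ by $\pm2\pi$. So it is not a $C^1$ limit of such automorphisms, even on compact sets. Thus the topological hypothesis in \cite{DW} cannot simply be deleted.
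\end{exm}

\begin{exm}[Cotangent bundles]
Let $Y$ be a connected Stein manifold with an anti-holomorphic involution whose fixed point set $Y_0$ is nonempty. Suppose that real complete holomorphic vector fields span $T_yY$ at every $y\in Y_0$. Take $Z=T^*Y$ and $M=T^*Y_0$. Then $\cC$ contains the real holomorphic functions on $Y$, and the fibrewise linear functions defined by these fields. This gives (H1) and (H2). The functions on $Y$ confine $\widehat K$ to the part of $M$ over a compact subset of $Y_0$, and finitely many of the linear functions bound it there. So (H3) holds, and we recover the Carleman theorem of Huang and Kutzschebauch \cite{HK}.
\end{exm}

\begin{exm}[Teichm\"uller space]\label{ex:teich}
Let $X$ be the $SL_2(\C)$-character variety of a closed oriented surface of genus $p\geq2$. It is an irreducible affine variety of dimension $6p-6$. The irreducible characters form a connected manifold $Z$ with Goldman's holomorphic symplectic form, and $\tau$ is induced by complex conjugation. The set $X\setminus Z$ is nonempty and has codimension $4p-6\geq2$, so $Z$ is not Stein.

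Let $M$ be a Fuchsian component of the real locus. It is closed in $X$ and is a copy of Teichm\"uller space, with $\omega_0$ a multiple of the Weil--Petersson form \cite{Go84}. The trace function of a simple closed curve is real, and it is complete because its flow is the complex twist flow \cite{Go86,Go04}. Finitely many of these functions generate the coordinate ring of $X$ (see \cite{GX}), so they embed $M$ properly. By Theorem \ref{thm:main}, every symplectic isotopy of Teichm\"uller space is Carleman approximable by holomorphic symplectic automorphisms of $Z$.
\end{exm}

\end{document}
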